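\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Range of the nonlinear voltage dependence of shot noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noise of an interacting mesoscopic conductor depends on the bias through both the average and the fluctuations of its internal potential. This paper determines which dependences are possible. For two probes of ballistic conductance $G_0$, the current $I(V)$ and the noise $S(V)$ obey $0\le I/V\le G_0$, $S\ge 4k_BT(dI/dV)^2/G_0$, and the Johnson-Nyquist relation at $V=0$, whatever the interaction. We show that there is no further constraint. In the Hartree theory with potential fluctuations, every smooth pair of functions obeying these conditions is approached arbitrarily closely by stable, gauge invariant conductors. The corresponding result is obtained for any number of probes. It follows that no thermodynamic uncertainty relation holds for this class of conductors, and that the weakly nonlinear noise coefficients are independent of the nonlinear conductances.
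\end{abstract}

\maketitle

\section{Introduction}

Charge crosses a conductor in discrete units, and the resulting noise carries information that the average current does not \cite{review}. For non-interacting electrons the noise is fixed by the scattering matrix and the Fermi functions of the reservoirs \cite{butt}. At finite bias the Coulomb interaction changes it considerably. Space charge can suppress the noise of a ballistic conductor \cite{bul}. In tunneling structures with negative differential resistance (NDR), on the other hand, noise above the Poisson value has been observed \cite{ian,mendez}.

A theory of this regime must be gauge invariant, which requires a self-consistent internal potential \cite{christen}. Wei, Wang, Wang and Guo \cite{wei} obtained such a theory for multi-probe conductors by evaluating the non-interacting noise formula in the static Hartree potential. They solved it for a wideband level and expanded it in powers of the bias. The potential also fluctuates, and these fluctuations have been included in the random phase approximation (RPA) \cite{pedersen,blanter,utsumi}. For a double barrier, Blanter and B\"uttiker \cite{blanter} found in this way that the onset of enhanced noise need not coincide with that of NDR. All these theories compute the noise of a given conductor. They do not say which voltage dependences can occur at all.

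That question has recently been approached through inequalities. Thermodynamic uncertainty relations bound the noise from below in terms of the current and the entropy production \cite{barato}. For non-interacting two-probe conductors, with or without a magnetic field, Brandner and Saito \cite{bs} proved that the Fano factor $F=S/2q|I|$ obeys
\begin{equation}
F\ge 1/\sinh(q|V|/2k_BT).
\label{tur}
\end{equation}
They expected their bound to be robust against moderate interactions. Blasi, L\'opez, Moskalets and Ryu \cite{blasi} bounded the noise by the differential electric and thermoelectric conductances. Their derivation also assumes non-interacting carriers, and their bound cannot be reached when partition noise is present. It is known that external feedback can suppress shot noise \cite{brandes,wagner}, and that classical systems with inertia can evade uncertainty relations \cite{pietzonka}. To our knowledge, the range of behavior open to an interacting conductor under dc bias has not been determined.

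In this work we determine that range. For two probes it is given by
\begin{gather}
0\le \frac{I}{V}\le G_0,\qquad
S\ge\frac{4k_BT}{G_0}\Big(\frac{dI}{dV}\Big)^2,\nonumber\\
S(0)=4k_BT\,\frac{dI}{dV}(0),
\label{two}
\end{gather}
where $G_0$ is the ballistic conductance of a probe. These conditions are necessary for any interaction. Our main result is that they are also sufficient, up to an arbitrarily small error: a single conductor can be built to follow any prescribed pair $I(V)$, $S(V)$ that obeys them, over a whole interval of bias. It needs only one-way channels, beam splitters and repulsive charging energies. Sufficiency is shown within the RPA, which is the leading order for a large number of channels.

Section II gives the noise formula. Section III derives the constraints for any number of probes and states the main result. In Sec.~IV we solve a family of wideband networks, and in Sec.~V we show that they fill the allowed range. Section VI treats weak bias, and Sec.~VII is a summary.

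\section{Nonlinear noise formula}

We consider a conductor with $M\ge2$ probes, each a wideband lead with $N$ channels. We set $\hbar=1$, take the carrier charge $q$ positive, and write $G_0=Nq^2/2\pi$. The reservoirs have a common temperature $T$. Their voltages $V_\alpha$ enter only through the Fermi functions $f_\alpha(E)$, with chemical potentials $E_F+qV_\alpha$. Let $1_\alpha$ project on the channels of probe $\alpha$, and put $f=\sum_\alpha f_\alpha1_\alpha$.

The sample is divided into regions $j$, with projectors $p_j$, potentials $U_j$ and excess charges $Q_j$. The interaction is described by a capacitance matrix,
\begin{equation}
Q_j=\sum_kC_{jk}(U_k-V_g),
\label{poisson}
\end{equation}
where $V_g$ is the voltage of a gate. A discretized Poisson equation has this form. At fixed potentials the scattering matrix is $s=1-2\pi iW^\dagger G^rW$. Here $W$ couples the sample to the probes, and $G^r=(E-H-q\sum_jU_jp_j+i\pi WW^\dagger)^{-1}$. We introduce the current and dwell time matrices
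\begin{align}
A_\alpha&=1_\alpha-s^\dagger1_\alpha s,\nonumber\\
m_j&=\frac{i}{q}\,s^\dagger\frac{\partial s}{\partial U_j}
=2\pi W^\dagger G^ap_jG^rW .
\end{align}
Then $I_\alpha=(q/2\pi)\int dE\,\Tr[A_\alpha f]$. Apart from the neutralizing background, $Q_j$ is the same integral with $m_j$ in place of $A_\alpha$. Together with Eq.~(\ref{poisson}) this determines the stationary Hartree states.

Let $S_{\alpha\beta}=\langle\Delta I_\alpha\Delta I_\beta\rangle/\Delta\nu$ be the symmetrized noise at zero frequency. For Hermitian matrices we define the non-negative bilinear form
\begin{equation}
\langle X,X'\rangle=\frac{q^2}{\pi}\int dE\;\mathrm{Re}\,\Tr[XfX'(1-f)].
\label{form}
\end{equation}
At fixed potentials, the currents associated with $X$ and $X'$ have the cross spectrum $\langle X,X'\rangle$ \cite{butt}. The formula of Ref.~\cite{wei} is $S_{\alpha\beta}=\langle A_\alpha,A_\beta\rangle$.

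To include the fluctuations of $U_j$ we follow Refs.~\cite{pedersen,blanter} and linearize Eq.~(\ref{poisson}) as an operator equation,
\begin{align}
C\,\delta U&=\delta Q^0-\Pi(\omega)\,\delta U,\nonumber\\
\delta I&=\delta I^0+J(\omega)\,\delta U .
\label{rpa}
\end{align}
The superscript $0$ denotes a fluctuation at fixed potentials, and $\Pi$ and $J$ are the response functions of the biased state. At $\omega=0$ they are $\Pi_{jk}=-\partial Q_j/\partial U_k$ and $J_{\alpha j}=\partial I_\alpha/\partial U_j$. The state is linearly stable if
\begin{equation}
\det[C+\Pi(\omega)]\neq0\quad\text{for}\quad\mathrm{Im}\,\omega\ge0 .
\label{stable}
\end{equation}
Equation (\ref{rpa}) is the RPA. If the conductor consists of $N$ identical copies that share the charging energy, with $C\propto N$, then $\delta U\propto N^{-1/2}$ and the neglected terms are of higher order in $1/N$.

At zero frequency $\delta I^0_\alpha$ and $\delta Q^0_j$ are bilinear in the incoming operators, with matrices $A_\alpha$ and $m_j$. Eliminating $\delta U$ therefore gives
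\begin{gather}
S_{\alpha\beta}=\langle\tilde A_\alpha,\tilde A_\beta\rangle,\nonumber\\
\tilde A_\alpha=A_\alpha+\sum_j\big[J(C+\Pi)^{-1}\big]_{\alpha j}\,m_j .
\label{noise}
\end{gather}
This is the multi-probe form of the result of Ref.~\cite{blanter}. It conserves current, because $\sum_\alpha A_\alpha=0$ and $\sum_\alpha J_{\alpha j}=0$. It is gauge invariant, because a common shift of $V_\alpha$, $V_g$ and $U_j$ only shifts the energy variable. From now on we consider conductors whose currents and noise depend only on the differences of the probe voltages.

\section{Constraints on the voltage dependence}

We begin with the currents. Define the voltage of the outgoing channels of probe $\alpha$ by
\begin{equation}
Y_\alpha=V_\alpha-I_\alpha/G_0 ,
\end{equation}
and order the probes so that $V_1\ge\dots\ge V_M$. Then $f_1\ge\dots\ge f_M$ at every energy. The matrix ${\cal T}_{\alpha\beta}=\Tr[1_\alpha s1_\beta s^\dagger]/N$ is doubly stochastic. Hence, for any set ${\cal A}$ of $k$ probes,
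\[
\sum_{\alpha\in{\cal A}}\sum_\beta{\cal T}_{\alpha\beta}f_\beta\le f_1+\dots+f_k .
\]
We insert this in the current and use $\int dE\,(f_\alpha-f_\beta)=q(V_\alpha-V_\beta)$, which gives
\begin{equation}
\sum_{\alpha\in{\cal A}}Y_\alpha\le V_1+\dots+V_k ,
\label{major}
\end{equation}
with equality for $k=M$. Equivalently, $Y$ lies in the convex hull ${\cal P}(V)$ of the permutations of $V$ \cite{horn}.

Next we turn to the noise. Let $D_{\alpha\beta}=dI_\alpha/dV_\beta$ be the differential conductance, including the response of the potentials. Differentiating the Hartree equations gives
\begin{equation}
D_{\alpha\beta}=\frac{q^2}{2\pi}\int dE\,\Tr[\tilde A_\alpha1_\beta]\Big(-\frac{\partial f_\beta}{\partial E}\Big).
\label{D}
\end{equation}
Since $f_\beta(1-f_\beta)=-k_BT\,\partial_Ef_\beta$, we have $\langle\tilde A_\alpha,1_\beta\rangle=2k_BTD_{\alpha\beta}$ and $\langle1_\alpha,1_\beta\rangle=2k_BTG_0\delta_{\alpha\beta}$. With $B_\alpha=\tilde A_\alpha-\sum_\beta D_{\alpha\beta}1_\beta/G_0$ it follows that
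\begin{equation}
S_{\alpha\beta}=\frac{2k_BT}{G_0}(DD^{\mathsf T})_{\alpha\beta}+\langle B_\alpha,B_\beta\rangle .
\label{split}
\end{equation}
The last term is a non-negative matrix, so
\begin{equation}
S\ge\frac{2k_BT}{G_0}DD^{\mathsf T},\qquad\sum_\alpha S_{\alpha\beta}=0 .
\label{bound}
\end{equation}
For non-interacting electrons this is the electric part of the bound of Ref.~\cite{blasi}. For two probes we write $V=V_1-V_2$, $I=I_1$ and $S=S_{11}$. Equations (\ref{major}) and (\ref{bound}) then become the two inequalities in Eq.~(\ref{two}). The third condition is the fluctuation-dissipation theorem.

Equation (\ref{bound}) does not depend on the RPA. Take any interaction in the sample, and assume only that a stationary state with integrable correlations is reached. The incoming channels are in a Gibbs state proportional to $\exp[-(H^{in}-\sum_\beta V_\beta Q^{in}_\beta)/k_BT]$. Their charges $Q^{in}_\beta=\int dt\,I^{in}_\beta(t)$ commute with $H^{in}$, and the subsequent evolution does not depend on $V_\beta$. Differentiation with respect to $V_\beta$ thus gives
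\begin{equation}
k_BT\,D_{\alpha\beta}=\int dt\,\langle\delta I_\alpha(0)\,\delta I^{in}_\beta(t)\rangle ,
\end{equation}
a relation familiar from edge transport \cite{kane}. The incoming currents are independent, each with noise $2k_BTG_0$. The combinations $I_\alpha-\sum_\beta D_{\alpha\beta}I^{in}_\beta/G_0$ therefore have the noise matrix $S-2k_BTDD^{\mathsf T}/G_0$, which cannot be negative. This is a fluctuation-response inequality in the sense of Ref.~\cite{dechant}. It matters here that the voltages act only through the reservoirs. A capacitor plate held rigidly at $V_\alpha$, as in the charging model of Ref.~\cite{wei}, counts as infinitely many channels.

For two probes the constraint on the current is equally general. For $N$ one-way channels carrying the current $G_0Y$, the flow of energy minus $T$ times the flow of entropy is smallest for the Fermi distribution. The minimum is $G_0Y^2/2$ up to a constant, with energies measured from $E_F$, and the incoming channels attain it. The sample conserves energy. By unitarity and subadditivity, the outgoing channels carry at least the incoming entropy. Hence $Y_1^2+Y_2^2\le V_1^2+V_2^2$. Together with $Y_1+Y_2=V_1+V_2$ this is $0\le I/V\le G_0$.

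We can now state the main result, which is the converse. Let $\Omega$ be the closure of a bounded open set of voltages, on which $V_1\ge\dots\ge V_M$ and $V_1>V_M$. Let $I^*$ and $S^*=S^{*\mathsf T}$ be smooth functions of the voltage differences that obey Eqs.~(\ref{major}) and (\ref{bound}) on $\Omega$.

{\it For every $\epsilon>0$ and every integer $\ell$ there is a conductor with the following properties in the theory of Sec.~II. At each $V$ in $\Omega$ it has exactly one stationary state, and this state is linearly stable. Its currents and noise, with their derivatives up to order $\ell$, differ from $I^*$ and $S^*$ by less than $\epsilon$ throughout $\Omega$. For two probes at $T>0$ the same holds on any bounded interval, including $V=0$, for every smooth pair that obeys Eq.~(\ref{two}).}

The constraints are preserved in the limit $\epsilon\to0$ when $\ell\ge1$. They therefore describe exactly the smooth characteristics that can be approached. The next two sections give the proof.

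\section{The wideband limit}

In this section we solve a family of conductors whose scattering probabilities do not depend on energy. Take $M$ parallel one-way lines with linear dispersion, each $N$-fold degenerate. Quantum Hall edge channels are the natural example. Line $\alpha$ starts and ends at reservoir $\alpha$. The lines are cut into segments $n=0,\dots,L+1$, and all lines have the same flight time $t_n$ in segment $n$. Consecutive segments are joined by constant unitary $M\times M$ matrices $u_n$, which represent beam splitters. The first and last segments are long, $t_0=t_{L+1}=\tau$. We call the rest the core.

There are $2M$ regions. The first segment of line $\alpha$ belongs to region $\alpha$, and its last segment to region $\alpha'$. Each piece of line in the core may be assigned to any region. Apart from an overall phase, the core has the scattering matrix
\begin{equation}
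w=u_Le^{-iqt_L\hat U_L}u_{L-1}\cdots u_1e^{-iqt_1\hat U_1}u_0 ,
\label{core}
\end{equation}
where the diagonal matrix $\hat U_n$ contains the potentials of the pieces in segment $n$. A common shift of the potentials changes only the phase of $w$. The long segments add diagonal phases, which drop out of all traces. The idea is that the long segments measure the incoming and outgoing currents, and that their potentials steer the interference in the core.

Let $\pi_j^n$ be the projector on the lines of segment $n$ that belong to region $j$, carried back to the entrance of the core by the factors of Eq.~(\ref{core}). In particular $\pi^0_\alpha=1_\alpha$ and $\pi^{L+1}_{\alpha'}=w^\dagger1_\alpha w$. The dwell time matrices are $m_j=\sum_nt_n\pi_j^n$. Their traces $\tau_j=\tr\,m_j$ do not depend on the potentials. Here $\tr$ is the $M\times M$ trace. The band bottom follows the local potential \cite{btp}, so with $\hat V=\mathrm{diag}(V_\alpha)$,
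\begin{equation}
Q_j=G_0\big(\tr[m_j\hat V]-\tau_jU_j\big).
\label{charge}
\end{equation}

We give each region the charging energy $Q_j^2/2C_j$, with $C_j=G_0\tau_j$. In terms of $z_j=2U_j-V_g$ and $\rho_j=m_j/\tau_j$, the Hartree equations become
\begin{equation}
z_j=\Xi_j(z,V)\equiv\tr[\rho_j(z)\hat V],
\label{fix}
\end{equation}
and the currents follow from
\begin{equation}
Y_\alpha=\Psi_\alpha(z,V)\equiv(w\hat Vw^\dagger)_{\alpha\alpha}.
\label{psi}
\end{equation}
The gate voltage has dropped out. Since $\rho_j$ depends only on the differences of the $z_k$, the currents and noise depend only on the differences of the $V_\alpha$. Since $\rho_j$ is a density matrix, every solution has $\min V\le z_j\le\max V$.

We now fix the core and let $\tau\to\infty$. Write $z=(x,y)$, with $x_\alpha=z_\alpha$ and $y_\alpha=z_{\alpha'}$. Up to terms $O(1/\tau)$, which hold for all derivatives with respect to $z$ as well, $\rho_\alpha=1_\alpha$ and $\rho_{\alpha'}=w^\dagger1_\alpha w$. Equation (\ref{fix}) becomes
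\begin{equation}
x=V,\qquad y=\Psi(x,y,V).
\label{limit}
\end{equation}
The strength of the feedback is measured by the matrix
\begin{equation}
R=1-\partial\Psi/\partial y .
\end{equation}

To find the noise, note that $C+\Pi=2C(1-\Xi_z)$ and $J=-2G_0\Psi_z$, where the subscripts denote Jacobian matrices. Equation (\ref{noise}) then reads
\begin{equation}
\tilde A_\alpha=A_\alpha-\sum_j[\Psi_z(1-\Xi_z)^{-1}]_{\alpha j}\,\rho_j .
\label{Anet}
\end{equation}
For $\tau\to\infty$ the coefficient matrix has the two blocks $R^{-1}\Psi_x$ and $R^{-1}-1$. Therefore
\[
\tilde A_\alpha=1_\alpha-\sum_\beta\big[(R^{-1}\Psi_x)_{\alpha\beta}1_\beta+(R^{-1})_{\alpha\beta}w^\dagger1_\beta w\big].
\]
This matrix does not depend on energy, so by Eq.~(\ref{D}) $B_\alpha$ is its off-diagonal part. Equation (\ref{split}) gives
\begin{equation}
S=\frac{2k_BT}{G_0}DD^{\mathsf T}+R^{-1}S^p(R^{-1})^{\mathsf T},
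\label{Snet}
\end{equation}
where $S^p$ is the usual partition noise. With $V_{\gamma\delta}=V_\gamma-V_\delta$ and $\hat c=\mathrm{diag}(c_\alpha)$ for a real vector $c$, it is defined by
\begin{equation}
c^{\mathsf T}S^pc=2G_0\sum_{\gamma<\delta}|(w^\dagger\hat cw)_{\gamma\delta}|^2\,qV_{\gamma\delta}\coth\frac{qV_{\gamma\delta}}{2k_BT}.
\label{Sp}
\end{equation}

Strong feedback with a delay can be unstable, so we must verify Eq.~(\ref{stable}) at all frequencies. Label the position on the lines by the flight time $\sigma$, and let $\pi_j(\sigma)=\pi_j^n$ in segment $n$. Integrating the Schr\"odinger equation along the lines shows that a small change $\delta U_k(t)$ multiplies the stationary scattering states by
\[
g(\sigma,t)=1-iq\sum_k\int_0^\sigma d\sigma'\,\delta U_k(t-\sigma+\sigma')\,\pi_k(\sigma').
\]
The incoming one-particle density matrix behaves as $ie^{-iq\hat V(t-t')}/2\pi(t-t')$ at short times. We multiply it by $g(t)$ and $g^\dagger(t')$ and let $t'\to t$. The result is that $\hat V$ in the local charge density is replaced by $g\hat Vg^\dagger+(i/q)\dot gg^\dagger$, as in Ref.~\cite{btp2}. To first order this gives
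\begin{align}
\frac{\Pi_{jk}(\omega)}{G_0}={}&\tau_j\delta_{jk}+i\iint_{\sigma'<\sigma}d\sigma\,d\sigma'\,e^{i\omega(\sigma-\sigma')}\nonumber\\
&\times\tr\big\{\pi_j(\sigma)\big(\omega\pi_k(\sigma')+q[\pi_k(\sigma'),\hat V]\big)\big\}.
\end{align}
Put $E_n=\int_0^{t_n}d\sigma\,e^{i\omega\sigma}$, and let $d_{nn'}$ be the flight time between segments $n'$ and $n$. Within one segment the projectors are mutually orthogonal, and the commutator term has zero trace. Carrying out the integrals, we find
\begin{align}
\frac{\Pi_{jk}}{G_0}={}&\delta_{jk}\sum_nE_n\tr\,\pi_j^n+i\sum_{n'<n}E_nE_{n'}e^{i\omega d_{nn'}}\nonumber\\
&\times\tr\big\{\pi_j^n\big(\omega\pi_k^{n'}+q[\pi_k^{n'},\hat V]\big)\big\}.
\label{Pi}
\end{align}

For $\mathrm{Im}\,\omega\ge0$ we have $|E_n|\le t_n$ and $|\omega E_n|\le2$. Also $[\pi_k^0,\hat V]=0$. Hence only three kinds of terms in Eq.~(\ref{Pi}) can grow with $\tau$. Let $\varphi=(e^{i\omega\tau}-1)/i\omega\tau$.

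(i) The long segments contribute $\tau\varphi\,\delta_{jk}$ to the first sum.

(ii) The term $n=L+1$, $n'=0$ is at most $2\tau$ in modulus. It appears only for $j$ primed and $k$ unprimed.

(iii) The commutator terms with $n=L+1$ and $n'$ in the core add up to $\tau\varphi K_{jk}(\omega)$, with $j$ primed. Here $K$ is independent of $\tau$ and is the Fourier transform of a bounded function of finite duration. Thus $|K(\omega)-K(0)|\le\mathrm{const}\,|\omega|$. Since $|\omega\tau\varphi|\le2$, replacing $K(\omega)$ by $K(0)$ causes only a bounded error. Differentiating Eq.~(\ref{core}) shows that $K_{\alpha'k}(0)=-2\,\partial\Psi_\alpha/\partial z_k$.

Collecting these terms, we obtain, uniformly for $\mathrm{Im}\,\omega\ge0$,
\begin{equation}
\frac{C+\Pi(\omega)}{G_0\tau}=
\begin{pmatrix}1+\varphi&0\\O(1)&1+\varphi(2R-1)\end{pmatrix}+O(1/\tau).
\label{block}
\end{equation}
The function $1+b\varphi$ has no zero in the closed upper half plane when $b>-1$. For $|b|<1$ this follows from $|\varphi|\le1$. For $b\ge1$, a zero at $\zeta=\omega\tau\neq0$ would require $-i\zeta+b(1-e^{i\zeta})=0$. Both terms have non-negative real parts, which must then vanish. This forces $e^{i\zeta}=1$ and hence $\zeta=0$, a contradiction. At $\zeta=0$ the function equals $1+b>0$. It tends to $1$ for $|\zeta|\to\infty$, so it is bounded away from zero.

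If the eigenvalues of $R$ are real and positive, the block matrix in Eq.~(\ref{block}) therefore has a uniformly bounded inverse, and the state is stable for large $\tau$. The bound on the inverse survives small changes of $R$, so stability does too.

Two examples show what Eq.~(\ref{Snet}) allows. For $M=2$ take a single Mach-Zehnder interferometer \cite{ji} as the core, with half-transparent beam splitters, and put $\kappa=qt_1/2$. Its transmission probability is ${\cal T}=|w_{21}|^2$, and $I=G_0{\cal T}V$.

First place the two arms in regions $1'$ and $2'$, so that ${\cal T}=[1+\sin\kappa(y_1-y_2)]/2$. Equation (\ref{limit}) is solved by $y_1=y_2$ at every bias, and $R$ has the eigenvalues $1$ and $1+\kappa V$. For $\kappa V>-1$ the state is stable, with
\begin{equation}
I=\frac{G_0V}{2},\quad
S=G_0k_BT+\frac{G_0qV\coth(qV/2k_BT)}{2(1+\kappa V)^2}.
\label{ohm}
\end{equation}
This conductor is strictly ohmic. At $T=0$ its Fano factor $1/[2(1+\kappa V)^2]$ nevertheless takes every positive value other than the zero-bias limit $1/2$. The static formula of Ref.~\cite{wei} gives $1/2$ at every bias.

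Next place the arms in regions $1$ and $1'$. Since $x_1-y_1=I/G_0$, the phase can be set so that ${\cal T}=\{1-\sin[\kappa(I-I_0)/G_0]\}/2$, for any chosen $I_0>0$. At $V=2I_0/G_0$ there is a solution $I=I_0$. The eigenvalues of $R$ are $1$ and $r=1+\kappa V/2$, and $dI/dV=G_0/2r$. Hence
\begin{equation}
F=\frac{1}{(1+\kappa V/2)^2}\Big[\frac{k_BT}{qV}+\frac12\coth\frac{qV}{2k_BT}\Big].
\label{reg}
\end{equation}
Longer arms make $F$ as small as we please, while the current and the entropy production $IV/T$ stay fixed. Equation (\ref{tur}) is thus violated by an arbitrarily large factor, at any nonzero bias and temperature. For large $\kappa V$ these two simple devices also have other stationary states. The construction of the next section does not.

\section{Arbitrary voltage dependence}

We now choose the core so that the network follows the prescribed functions $I^*$ and $S^*$. We fix the gauge by $\sum_\alpha V_\alpha=0$, and write $a^\circ$ for the zero-sum part of a vector $a$.

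It is enough to treat strict inequalities. The pairs $(I,S)$ allowed by Eqs.~(\ref{major}) and (\ref{bound}) form a convex set, because $DD^{\mathsf T}$ is a convex matrix function of $D$. Consider the reference pair with $I_\alpha=G_0V_\alpha$ and with $S$ equal to $4k_BTG_0$ times the projector on zero-sum vectors. At $T=0$ take any positive multiple of that projector instead. Mixing in a small amount of this pair places $Y^*=V-I^*/G_0$ in the interior of ${\cal P}(V)$. It also makes
\begin{equation}
\Delta=S^*-\frac{2k_BT}{G_0}D^*D^{*\mathsf T}
\end{equation}
positive definite on zero-sum vectors. For two probes the mixture preserves the Johnson-Nyquist relation.

{\it Choice of the scattering matrix.} We need an orthogonal matrix $o$, depending smoothly on $V$ and on a point $Y$ in the interior of ${\cal P}(V)$, such that $(o\hat Vo^{\mathsf T})_{\alpha\alpha}=Y_\alpha$. Its existence at each point is Horn's theorem \cite{horn}. A smooth choice follows from the convexity argument behind Ref.~\cite{atiyah}.

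Let $Z_{\alpha k}=\alpha^{k-1}$ be a Vandermonde matrix. For a real vector $\eta$, let $o(\eta)\in SO(M)$ be obtained by Gram-Schmidt orthogonalization of the columns of $e^{\hat\eta}Z$. Let $Z_k$ consist of the first $k<M$ columns of $Z$. By the Cauchy-Binet formula,
\begin{align}
\Phi_k(\eta)&\equiv\tfrac12\ln\det(Z_k^{\mathsf T}e^{2\hat\eta}Z_k)\nonumber\\
&=\tfrac12\ln\sum_{|{\cal A}|=k}a_{\cal A}^2\exp\Big(2\sum_{\alpha\in{\cal A}}\eta_\alpha\Big),
\end{align}
where all the minors $a_{\cal A}$ of $Z_k$ are nonzero. The first form shows that $\partial\Phi_k/\partial\eta_\alpha=(\Theta_k)_{\alpha\alpha}$, where $\Theta_k$ projects on the first $k$ columns of $o$. The second form shows that the Hessian, applied to a vector $c$, is twice the variance of $\sum_{\alpha\in{\cal A}}c_\alpha$ under strictly positive weights. It is therefore positive unless $c$ is constant.

On zero-sum $\eta$, the function $\Phi=\sum_{k<M}(V_k-V_{k+1})\Phi_k$ is thus strictly convex. Its gradient within this subspace is the diagonal of $o\hat Vo^{\mathsf T}$. Each $\Phi_k$ is at least the sum of the $k$ largest $\eta_\alpha$ minus a constant, so
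\[
\Phi(\eta)\ge\max_{Y'\in{\cal P}(V)}Y'\cdot\eta-\mathrm{const}.
\]
For interior $Y$, therefore, $\Phi-Y\cdot\eta$ grows at infinity and has a unique minimum $\eta(V,Y)$. The minimum is smooth by the implicit function theorem, and $o(\eta(V,Y))$ is the required matrix.

For $w=o(\eta(V,Y))$, the partition noise is positive definite on zero-sum vectors. Indeed, suppose that Eq.~(\ref{Sp}) vanishes. Then $o^{\mathsf T}\hat co$ commutes with $\hat V$, so $\hat c$ commutes with $\Theta_k$ for any $k$ with $V_k>V_{k+1}$. In that case $\Theta_k$ does not change when $\eta$ moves along $c$. The Hessian of $\Phi_k$ then annihilates $c$, so $c$ is constant.

{\it Choice of the feedback.} Evaluate $S^p$ at $Y=Y^*(V)$. It is smooth on $\Omega$ even at $T=0$, because the order of the voltages is fixed. On zero-sum vectors define
\begin{equation}
R_*=\Delta^{-1/2}\big(\Delta^{1/2}S^p\Delta^{1/2}\big)^{1/2}\Delta^{-1/2}.
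\end{equation}
This matrix is smooth in $V$, symmetric and positive definite, and it satisfies $R_*^{-1}S^pR_*^{-1}=\Delta$. Let $0\le\chi\le1$ be a smooth cutoff that equals $1$ near the origin. For $x^\circ\in\Omega$ put $e=y^\circ-Y^*(x^\circ)$ and
\begin{align}
\Psi_*&=Y^*(x^\circ)+\chi(e)\,[1-R_*(x^\circ)]\,e,\nonumber\\
w_*(x,y)&=o\big(\eta(x^\circ,\Psi_*)\big).
\label{target}
\end{align}
We take the support of $\chi$ so small that $\Psi_*$ stays in the interior of ${\cal P}(x^\circ)$. For other values of $x$ we continue the vector $\eta$ smoothly in any way. Then $w_*$ is a smooth $SU(M)$-valued function of the differences of the $z_j$.

If the core were exactly $w_*$, Eq.~(\ref{limit}) would give $x=V$ and $y=\Psi_*$, that is,
\begin{equation}
(1-\chi+\chi R_*)\,e=0 .
\label{unique}
\end{equation}
The matrix in brackets is positive definite, so the only solution is $y=Y^*(V)$. The currents are then $I^*$. The matrix $R$ equals $R_*$ on zero-sum vectors and $1$ on the constant vector. Equation (\ref{Snet}) gives $S=S^*$, and the eigenvalues of $R$ are positive.

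{\it Construction of the core.} It remains to approximate $w_*$ by a finite product of the form (\ref{core}). We use the Lie bracket method of Li and Khaneja \cite{li}. Let $\xi_j=z_j-z_1$ range over a closed box centered at the origin, large enough to contain all solutions of Eq.~(\ref{fix}) in its interior.

Consider a segment with one line in region $j$ and the others in region $1$. Between suitable beam splitters it gives $\exp(-iqt_n\xi_jp/2)$ up to a phase, where $p$ is any projector of rank one. Every Hermitian matrix $h$ is a multiple of the identity plus a non-negative combination of commuting projectors of this kind. Hence $\exp(-i\xi_jh)$ can be built for every traceless Hermitian $h$, again up to a phase. Overall phases do not affect $\Psi$, $R$ or $S^p$.

These matrices and the constant ones generate a group of $SU(M)$-valued functions. Take its closure in the Banach algebra of matrix functions with $\ell+1$ continuous derivatives on the box. Let $\mathfrak g$ be the set of $su(M)$-valued functions $X$ such that $e^{\lambda X}$ lies in this closure for all real $\lambda$. The product formulas
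\begin{align*}
e^{X+X'}&=\lim_{k\to\infty}\big(e^{X/k}e^{X'/k}\big)^k,\\
e^{[X,X']}&=\lim_{k\to\infty}\big(e^{X/k}e^{X'/k}e^{-X/k}e^{-X'/k}\big)^{k^2}
\end{align*}
hold in any Banach algebra. They show that $\mathfrak g$ is a closed Lie algebra. It contains $su(M)$ and $\xi_j\,su(M)$. Commutators span $su(M)$, so repeated brackets give $su(M)$ times any polynomial in the $\xi_j$. Polynomials are dense in our norm, so $\mathfrak g$ contains all smooth $su(M)$-valued functions. Finally,
\[
w_*(\xi)=w_*(0)\prod_{i=1}^{k}\Big[w_*\big(\tfrac{i-1}{k}\xi\big)^{-1}w_*\big(\tfrac{i}{k}\xi\big)\Big],
\]
with the factors ordered from left to right. For large $k$ each factor is close to $1$ and has a smooth logarithm in $su(M)$. Thus $w_*$ is a limit of finite cores, together with $\ell+1$ derivatives.

{\it Finite networks.} We first choose a core close to $w_*$, and then take $\tau$ large. The exact map $\Xi$ of Eq.~(\ref{fix}) is then as close as we wish, with $\ell+1$ derivatives, to the ideal map $\Xi_*$ defined by Eq.~(\ref{limit}) with $w=w_*$. By Eq.~(\ref{unique}), $z-\Xi_*$ has a single zero for each $V$ in $\Omega$, and its Jacobian there is invertible. By compactness, $|z-\Xi_*|$ is bounded below outside a small ball around this zero, uniformly in $V$. So $z-\Xi$ has no zero outside the ball. By the inverse function theorem it has exactly one inside, which is close to the ideal one together with its derivatives in $V$.

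The currents (\ref{psi}) and the matrices (\ref{Anet}) involve at most first derivatives of $\Xi$ and $\Psi$. The currents and the noise are therefore close to $I^*$ and $S^*$, with $\ell$ derivatives. Since $R$ is close to its ideal value, stability follows from Eq.~(\ref{block}). This proves the result on $\Omega$.

{\it Two probes at zero bias.} For $M=2$ and $T>0$ the interval may contain $V=0$. The function $\theta(V)=I^*/G_0V$ is smooth and, after the mixing above, lies strictly between $0$ and $1$. The $(1,1)$ entries of $S^p$ and $\Delta$ are
\begin{align*}
S^p&=2G_0\theta(1-\theta)\,qV\coth(qV/2k_BT),\\
\Delta&=S^*-4k_BT(dI^*/dV)^2/G_0 .
\end{align*}
Both are smooth and positive. By the Johnson-Nyquist relation, both equal $4k_BTG_0\theta(1-\theta)$ at $V=0$. Hence $r=(S^p/\Delta)^{1/2}$ has $r(0)=1$, and $(1-r)/V$ is smooth.

Now let $x$ and $y$ stand for $x_1-x_2$ and $y_1-y_2$, and put $e=y-[1-2\theta(x)]x$. We take for $w_*$ the rotation with transmission probability
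\begin{equation}
{\cal T}_*(x,y)=\theta(x)-\chi(e)\,\frac{1-r(x)}{2x}\,e .
\label{T2}
\end{equation}
For a narrow cutoff it stays strictly between $0$ and $1$. Since $\Psi_1-\Psi_2=(1-2{\cal T}_*)V$, we recover Eq.~(\ref{unique}) with $R_*=r$, and the rest of the argument is unchanged. This completes the proof.

The networks break time reversal symmetry. For two probes and an interval that excludes $V=0$, this can be avoided if the charging energies act on the two spins separately. Give half of the channels to a spin-up network with target $(I^*/2,S^*/2)$, and the other half to its time reverse. The total Hamiltonian is then invariant. In the reversed network $w$ is transposed and the roles of $x$ and $y$ are exchanged, so both spins reach the target if ${\cal T}_*(x,y)={\cal T}_*(y,x)$.

To arrange this, keep ${\cal T}_*$ between $\delta$ and $1-\delta$ everywhere, for some small $\delta>0$. Every solution of Eq.~(\ref{limit}) then has $x=V$ and $|y|\le(1-2\delta)|x|$. Equation (\ref{T2}) is needed only on this set, which is disjoint from its mirror image. A smooth symmetric continuation therefore exists. We make no claim for spin-independent electrostatic interactions at zero magnetic field.

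\section{Weakly nonlinear limit}

At small positive bias we expand the two-probe noise as in Ref.~\cite{wei},
\begin{equation}
S=P_0+P_1V+P_2V^2+\dots
\end{equation}
Let $G$ be the linear conductance. Since $J_j=V\,\partial G/\partial U_j+O(V^2)$, the second term of $\tilde A$ in Eq.~(\ref{noise}) is of first order in $V$. At $T=0$ the integral in Eq.~(\ref{form}) runs over a window of width $qV$, and we obtain
\begin{gather}
P_2=P_2^{(0)}+\frac{2q^3}{\pi}\sum_j\lambda_j\,\mathrm{Re}\,\Tr[A_11_1m_j1_2],\nonumber\\
\lambda=\frac{\partial G}{\partial U}(C+\Pi)^{-1}.
\end{gather}
Here $P_2^{(0)}$ is the coefficient of Ref.~\cite{wei}, and all quantities are taken in equilibrium at the Fermi level. The static formula is thus incomplete already at the first nonlinear order.

As an example, take the Breit-Wigner level of Ref.~\cite{wei} with $C=0$, per channel. Let $\Gamma=\Gamma_1+\Gamma_2$, $d=E_F-E_0+i\Gamma/2$ and ${\cal T}=\Gamma_1\Gamma_2/|d|^2$. The trace has the real part ${\cal T}(\Gamma_2-\Gamma_1)/2|d|^2$, and $\lambda=-q|d|^2(d{\cal T}/dE)/\Gamma$. This gives
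\begin{equation}
P_2=\frac{q^4}{2\pi}\,\frac{\Gamma_2-\Gamma_1}{\Gamma}\,(1-4{\cal T})\,\frac{d{\cal T}}{dE}.
\end{equation}
The static theory has $1-2{\cal T}$ in place of $1-4{\cal T}$, and so predicts the opposite sign for $1/4<{\cal T}<1/2$.

For general conductors our main result shows that the coefficients are free. Let $T>0$ and $0<G<G_0$, with $P_0=4k_BTG$. Choose any finite list of nonlinear conductances and any finite list $P_1,P_2,\dots$. The polynomials with these coefficients obey Eq.~(\ref{two}) on a small interval around $V=0$, since both inequalities are strict at the origin. They can therefore be approached with any number of derivatives. No universal continuous relation connects these coefficients.

This is compatible with the fluctuation relations of Saito and Utsumi \cite{saito}, which involve both directions of the magnetic field $B$. At lowest order they state that
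\begin{equation}
P_1(B)=2k_BT\,[\,2I''(B)-I''(-B)\,],
\label{su}
\end{equation}
where $I''=d^2I/dV^2$ at $V=0$. They also provide an independent check of Eq.~(\ref{Snet}). The conductor of Eq.~(\ref{ohm}) has $I''=0$ and $P_1=-2\kappa k_BTG_0$. Reversing the field puts its arms in the incoming regions, so that ${\cal T}=(1+\sin\kappa V)/2$ and $R=1$. Then $I''=\kappa G_0$, and Eq.~(\ref{Snet}) gives $P_1=4\kappa k_BTG_0$. Equation (\ref{su}) holds in both directions. The static formula gives $P_1=0$ for the first device and fails this test.

\section{Summary}

We have determined the range of the nonlinear currents and noise of a multi-probe conductor in the gauge invariant Hartree theory with potential fluctuations. Equations (\ref{major}) and (\ref{bound}) are necessary. For any fixed order of the probe voltages they are also sufficient, up to an arbitrarily small error. For two probes the conditions reduce to Eq.~(\ref{two}), which holds for any interaction, and at $T>0$ the construction extends through zero bias.

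The bound $S\ge4k_BT(dI/dV)^2/G_0$ is therefore optimal for every allowed current-voltage curve, including curves with partial transmission. Any noise above it is possible, so enhancement does not require NDR. On a current plateau the noise can be made arbitrarily small, so no positive function of $I$, $V$ and $T$ bounds it from below. The conductors that achieve this need no external controller and no power beyond $IV$.

The sufficiency proof has definite limits. It is carried out in the RPA, and we have not estimated the corrections at finite $N$. It establishes uniqueness and linear stability of the stationary state, but does not exclude coexisting oscillating solutions. It concerns noise at frequencies small compared with $1/\tau$, and it does not bound the size of the network needed for a given accuracy. The single interferometer of Eq.~(\ref{reg}) shows that the strong suppression does not require a complicated core.

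\end{document}
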